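\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\rand}{\mathrm{rand}}
\newcommand{\adv}{\mathrm{adv}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Binary Search in Graphs with Several Targets:\\ Sharp Constants and a Dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Several targets are hidden in a graph with $n$ vertices. A query at a vertex selects the target $t_i$ with probability $p_i$ and returns a direction towards it, without saying which target was selected. For two targets, Deligkas, Mertzios, and Spirakis proved that, given the likelier target, the other one can be detected with $O(\Delta\log^2 n)$ queries. Here $\Delta$ is the maximum degree, and ties between correct directions are broken uniformly at random. We determine the query complexity of this problem, including its leading constant. It is $(1+o(1))\ln n/C$ for an explicit $C=C(p_1)$, which we find for every $0<p_1<1$, both for random and for adversarial ties. The two constants differ: as $p_2\to0$, they are asymptotic to $(2p_2/3)^{3/2}$ and $p_2^2/4$, respectively. For random ties we also classify all probability vectors $p_1\ge\dots\ge p_k$. All $k$ targets can be detected with $O(\log n)$ queries if every $p_i$ exceeds the sum of the later probabilities, and otherwise polynomially many queries are necessary. Our lower bounds hold for randomized algorithms on unweighted graphs.

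\medskip
\textbf{Keywords:} binary search, graph, multiple targets, multiplicative weights, lower bound.
\end{abstract}

\section{Introduction}

Binary search locates a target on a path by repeatedly asking on which side of a vertex it lies. The same question makes sense in any connected graph, where the answer is the first edge of a shortest path to the target. With such \emph{direction queries}, $\log_2 n$ questions suffice in every tree with $n$ vertices~\cite{OP06}. Emamjomeh-Zadeh, Kempe, and Singhal~\cite{EKS16} proved that they suffice in every graph. Their algorithm queries a median of the remaining candidates, that is, a vertex of minimum total distance to them.

The problem is also well understood when each answer is correct only with probability $p>\frac12$. On a path the optimal number of queries has leading term $\log_2 n/(1-H(p))$, where $H$ is the binary entropy; see~\cite{BZ74,FRPU94,BH08,DLU25}. Weighted medians and multiplicative weights give the same leading term in all graphs~\cite{EKS16}, and the lower order terms were improved in~\cite{DTUW19,DLU25}.

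Less is known when there are several targets and each answer refers to a random one. For $k\le n$ equally likely targets in a linear order, Braverman and Oshri~\cite{BO13} proved the tight bound $\Theta(k^3\log n)$. The problem in graphs was introduced by Deligkas, Mertzios, and Spirakis~\cite{DMS19}. They showed that two equally likely targets can hide each other at opposite vertices of a cycle, which forces linearly many queries. If $p_1>p_2$, then $t_1$ can be detected by treating $t_2$ as noise, and the difficulty is to detect $t_2$. Their main positive result~\cite[Theorem~6]{DMS19} does this, given $t_1$, with $O(\Delta\log^2n)$ queries, provided that each answer is uniform among the correct directions to the selected target. They asked whether the dependence on $\Delta$ is needed, whether ties may be broken adversarially, whether $O(\log n)$ queries suffice, and which lower bounds hold. We know of no published improvement of their bound.

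\subsection{Our contribution}

In Section~\ref{sec:two} we answer these questions by determining the optimal number of queries up to a factor $1+o(1)$. Write $p=p_1$ and $q=p_2=1-p$. For $0\le\eta<\frac12$ let
\begin{align*}
F_{\rand}(\eta)&=\ln\frac1{1-\eta}-p(1-\eta)\ln\frac{1-\eta}{1-2\eta}, & C_{\rand}(p)&=\max_\eta F_{\rand}(\eta),\\
F_{\adv}(\eta)&=\ln\frac1{1-\eta}-p\ln\frac{1-\eta}{1-2\eta}, & C_{\adv}(p)&=\max_\eta F_{\adv}(\eta).
\end{align*}
Let $C=C_{\rand}(p)$ for random ties and $C=C_{\adv}(p)$ for adversarial ties. Given $t_1$, we detect $t_2$ with high probability using $(1+\eps)\ln n/C$ queries in every graph (Theorem~\ref{thm:upper}). With $(1-\eps)\ln n/C$ queries every algorithm fails with high probability, even in unweighted graphs of bounded degree (Theorem~\ref{thm:lower}). Both results hold for all $0<p<1$.

Differentiation shows that $F_{\adv}$ is maximized at $\eta=q/2$, so
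\[
C_{\rand}(p)>C_{\adv}(p)=p\ln p-(1+p)\ln\frac{1+p}2>0 .
\]
For $p=\frac12$ the two complexities are about $3.77\log_2n$ and $8.16\log_2n$. For small $q$ they have different orders of magnitude. Indeed, the expansion
\[
F_{\rand}(\eta)=q\ln\frac1{1-\eta}-p\sum_{m\ge3}\frac{(2^{m-1}-1)(m-2)}{m(m-1)}\,\eta^m
\]
shows that the maximizer is $O(\sqrt q)$, and in that range $F_{\rand}(\eta)=q\eta-\eta^3/2+O(q^2)$. Hence
\[
C_{\rand}(p)\sim(2q/3)^{3/2}\qquad\text{and}\qquad C_{\adv}(p)\sim q^2/4\qquad\text{as }q\to0 .
\]

In Section~\ref{sec:many} we consider any number of targets, with probabilities $p_1\ge\dots\ge p_k$ and random ties. Let $r$ be the largest integer such that $p_i>\sum_{j>i}p_j$ for all $i\le r$. We prove that exactly $r$ targets can be detected quickly. The targets $t_1,\dots,t_r$ take $O(\log n)$ queries (Theorem~\ref{thm:many-upper}), while any further target takes $\Omega(\sqrt n)$ queries (Theorem~\ref{thm:many-lower}). For rational probabilities, the complexity of detecting all targets with constant success probability is either $\Theta(\log n)$ or $\Theta(n)$. We also determine, within a factor of $2$, the leading constant for detecting two targets when neither is given (Corollary~\ref{cor:both}).

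Our algorithms build on the weighted medians and multiplicative weights of~\cite{EKS16,DTUW19}. We add two ingredients. The known target takes part in the median with a fixed share of the weight, and each candidate is compensated in advance for the weight that it expects to lose to the known target. Our lower bounds use the change of measure that underlies strong converses in channel coding~\cite{W78}. The construction for many targets extends the cycle of~\cite{DMS19}.

\subsection{Our Model and Notation}

The algorithm is given a connected undirected graph $G=(V,E)$ with $n$ vertices and positive edge lengths. Distances are denoted by $d(\cdot,\cdot)$. For $x\ne v$, let $E_x(v)$ be the set of neighbors $u$ of $v$ such that some shortest path from $v$ to $x$ begins with the edge $vu$. We put $E_v(v)=\{v\}$.

There are $k\ge2$ distinct targets $t_1,\dots,t_k$, with known positive probabilities $p_1,\dots,p_k$ that sum to $1$. A query at $v$ \emph{directs to} $t_i$ with probability $p_i$, independently of the past, and returns an element of $E_{t_i}(v)$. In particular, the answer $v$ shows that $v$ is a target. Under \emph{random ties} the element is chosen uniformly and independently. Under \emph{adversarial ties} it is chosen by an adversary who knows the targets, the index $i$, and the history.

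The number $k$, the probabilities, and $\eps>0$ are constants, and $n$ is large in terms of them. \emph{With high probability} means with probability at least $1-n^{-\alpha}$ for some constant $\alpha>0$. We write $\KL(P\|Q)=\sum_uP(u)\ln(P(u)/Q(u))$. A \emph{blow-up} of an unweighted graph replaces each vertex by a nonempty independent set, called its \emph{class}, and each edge by a complete bipartite graph. Vertices in different classes are at the same distance as the vertices they replace.

A \emph{median} of a function $\nu:V\to\mathbb R_{\ge0}$ is a vertex $v$ that minimizes $\sum_x\nu(x)d(v,x)$.

\begin{lemma}[\cite{EKS16}]\label{lem:median}
If $v$ is a median of $\nu$ and $u$ is a neighbor of $v$, then $\nu(\{x:u\in E_x(v)\})\le\nu(V)/2$.
\end{lemma}

\section{Detecting the Second Target}\label{sec:two}

\subsection{Upper Bounds}

We describe the algorithm in a form that also applies to more than two targets. Let $S\subseteq V$ be a set of candidates that contains the target $t$ we are looking for, and none of the targets already detected. A query at $v$ is \emph{final} if $v\in S$ and the answer is $v$. A final query detects a new target, and the algorithm then stops.

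The algorithm maintains nonnegative weights $\mu$ on $S$. An answer $u$ at $v$ \emph{contradicts} a candidate $x$ if $u\notin E_x(v)$. The contradicted fraction of the weight is
\[
y(u)=\mu(\{x\in S:u\notin E_x(v)\})/\mu(S).
\]
Fix $0<\eta<\frac12$. If $y(u)\ge\eta$, the \emph{$\eta$-update} multiplies the weight of every contradicted candidate by $1-\eta/y(u)$. This multiplies the total weight by exactly $1-\eta$. The \emph{loss} of a contradicted candidate is $\ln\frac{y(u)}{y(u)-\eta}$. The other candidates have loss $0$, and in a final query all losses are $0$.

\begin{definition}
A \emph{rule} with parameters $(\eta,\Lambda,\lambda)$ assigns to every nonzero weight function $\mu$ a vertex $v$ and a function $\ell:S\to[0,\Lambda]$, such that the following hold for a query at $v$, wherever the undetected targets are.
\begin{enumerate}
\item[(R1)] If the query is not final, its answer $u$ satisfies $y(u)\ge\eta$.
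\item[(R2)] The loss of $t$ is at most $\Lambda$, and its expectation is at most $\ell(t)$.
\item[(R3)] $\sum_{x\in S}\mu(x)\ell(x)\le\lambda\,\mu(S)$.
\end{enumerate}
The \emph{rate} of the rule is $\ln\frac1{1-\eta}-\lambda$.
\end{definition}

Condition (R3) controls only the average candidate, and $\ell(t)$ may exceed $\lambda$ in every round. We would therefore like to multiply each weight $\mu(x)$ by $e^{\ell(x)}$ before the query. This is circular, since new weights lead to a new vertex and a new function $\ell$. Algorithm~\ref{alg:search} resolves the circularity by averaging over a short inner loop that makes no queries. Its parameter $\delta$ is the reciprocal of an integer, and operations on functions are pointwise.

\begin{algorithm}[htb]
\caption{Given a rule, detect a target in $S$}\label{alg:search}
\begin{algorithmic}[1]
\STATE $\mu(x)\leftarrow1$ for all $x\in S$; \ $J\leftarrow\delta^{-2}$
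\LOOP
  \STATE $z_0(x)\leftarrow0$ for all $x\in S$
  \FOR{$i=0,\dots,J-1$}
    \STATE $\mu_i\leftarrow\mu\,e^{z_i}$; \ let $(v_i,\ell_i)$ be the pair that the rule assigns to $\mu_i$
    \STATE $z_{i+1}\leftarrow(1-\delta)z_i+\delta\ell_i$
  \ENDFOR
  \STATE Choose $i\in\{0,\dots,J-1\}$ uniformly at random and query $v_i$
  \IF{the query is final}
    \RETURN $v_i$
  \ENDIF
  \STATE $\mu\leftarrow$ the $\eta$-update of $\mu_i$ for the answer received
\ENDLOOP
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:rule}
Suppose that the rule has rate $c>0$, and let $\eps>0$. There is a $\delta>0$, depending only on $c,\Lambda,\eps$, such that for every integer $T\ge(1+\eps)\ln n/c$, Algorithm~\ref{alg:search} stops within $T$ queries with probability at least $1-e^{-\delta^2T/2}$.
\end{lemma}

\begin{proof}
We first bound the total weight. Fix one round of the outer loop, and note that $0\le z_i\le\Lambda$. Let $W_i=\mu_i(S)/\mu(S)$, and let $\langle\cdot\rangle_i$ denote the average over $S$ with weights $\mu_i$. Since $1/W_i=\langle e^{-z_i}\rangle_i$, Jensen's inequality gives $\langle z_i\rangle_i\ge\ln W_i$. By Hoeffding's lemma and (R3),
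\[
\ln\frac{W_{i+1}}{W_i}=\ln\big\langle e^{\delta(\ell_i-z_i)}\big\rangle_i\le\delta(\lambda-\ln W_i)+\frac{\delta^2\Lambda^2}2 .
\]
As $W_0=1$, induction gives $\ln W_i\le\lambda+\delta\Lambda^2/2$ for all $i$. The update then multiplies the total weight by $1-\eta$. Thus, after $T$ non-final queries,
\begin{equation}\label{eq:total}
\ln\mu(S)\le\ln n-(c-\delta\Lambda^2/2)\,T .
\end{equation}

Now consider $t$. In one round $\ln\mu(t)$ changes by $z_i(t)$ minus the loss of $t$. We use this expression also for the final round, and we take the change to be $0$ afterwards. The change lies in $[-\Lambda,\Lambda]$. In every round that is played, (R2) shows that its expectation given the past is at least
\[
\frac1J\sum_{i=0}^{J-1}\big(z_i(t)-\ell_i(t)\big)=\frac1{\delta J}\sum_{i=0}^{J-1}\big(z_i(t)-z_{i+1}(t)\big)=-\frac{z_J(t)}{\delta J}\ge-\delta\Lambda .
\]
By the Azuma--Hoeffding inequality, the first $T$ changes sum to at least $-2\delta\Lambda T$ with probability at least $1-e^{-\delta^2T/2}$. Suppose that this happens and the algorithm has not stopped. Then $\mu(t)\le\mu(S)$ and \eqref{eq:total} give
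\[
\big(c-2\delta\Lambda-\delta\Lambda^2/2\big)\,T\le\ln n .
\]
For small enough $\delta$ this contradicts $T\ge(1+\eps)\ln n/c$.
\end{proof}

Under random ties we can compute the expected loss caused by a known target $t_j$. Suppose that $y(u)\ge y_0>\eta$ for all $u\in E_{t_j}(v)$. If the query directs to $t_j$, the expected loss of a candidate $x$ is
\[
\psi_j(x)=\frac1{|E_{t_j}(v)|}\sum_{u\in E_{t_j}(v)\setminus E_x(v)}\ln\frac{y(u)}{y(u)-\eta}.
\]
The function $y\ln\frac y{y-\eta}=\sum_{m\ge1}\eta^m/(my^{m-1})$ is decreasing for $y>\eta$. Exchanging the order of summation therefore gives
\begin{equation}\label{eq:psi}
\sum_{x\in S}\frac{\mu(x)}{\mu(S)}\psi_j(x)=\frac1{|E_{t_j}(v)|}\sum_{u\in E_{t_j}(v)}y(u)\ln\frac{y(u)}{y(u)-\eta}\le y_0\ln\frac{y_0}{y_0-\eta}.
\end{equation}

In the rest of Section~\ref{sec:two} there are two targets, and $(F,C)$ denotes $(F_{\rand},C_{\rand}(p))$ or $(F_{\adv},C_{\adv}(p))$, according to how ties are broken.

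\begin{theorem}\label{thm:upper}
Let $0<p<1$ and $\eps>0$. Given $t_1$, Algorithm~\ref{alg:search} with a suitable rule detects $t_2$ with high probability within $(1+\eps)\ln n/C$ queries, in every graph. It never returns a wrong vertex, and for every constant $\alpha$ it stops within $O(\log n)$ queries with probability at least $1-n^{-\alpha}$.
\end{theorem}

\begin{proof}
Let $S=V\setminus\{t_1\}$, so that a final query can only occur at $t_2$. By Lemma~\ref{lem:rule} it is enough to give a rule of rate $C$. Let $\eta\in(0,\frac12)$ maximize $F$, and put $\Lambda=\ln\frac{1-\eta}{1-2\eta}$.

Given $\mu$, let $\nu$ equal $\mu/\mu(S)$ on $S$, let $\nu(t_1)=1-2\eta$, and let $v$ be a median of $\nu$. Since $\nu(V)/2=1-\eta$, Lemma~\ref{lem:median} gives, for every neighbor $u$ of $v$,
\begin{equation}\label{eq:tilt}
y(u)\ge\eta,\qquad\text{and}\qquad y(u)\ge1-\eta\ \text{ if }u\in E_{t_1}(v).
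\end{equation}
The only other non-final answer is $u=v=t_1$. It has $y(u)=1$, so \eqref{eq:tilt} holds for it too. This proves (R1).

The target $t_2$ can be contradicted only when the query directs to $t_1$, and by \eqref{eq:tilt} its loss is then at most $\Lambda$. For adversarial ties, (R2) and (R3) therefore hold with $\ell\equiv\lambda=p\Lambda$. For random ties they hold with $\ell=p\psi_1$ and $\lambda=p(1-\eta)\Lambda$, by \eqref{eq:psi} with $y_0=1-\eta$. In both cases the rate is $F(\eta)=C$.
\end{proof}

Each round takes polynomially many operations on real numbers. For adversarial ties $\ell$ is constant, so the inner loop only rescales the weights and the algorithm can be made deterministic.

\subsection{Lower Bounds}

All our lower bounds have the following form. The positions of the targets depend on a random index $x$. A query may reveal a lot about a few values of $x$, but it reveals little about all the others.

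\begin{definition}
Let $x$ be uniform in a set of $N$ values. We say that $x$ is \emph{$(K,c,b)$-hidden} if every vertex $v$ has a set $Z_v$ of at most $K$ values and a distribution $Q_v$ with the following property. Whenever $x\notin Z_v$, the answer at $v$ is drawn, independently of the past, from a distribution $P_{v,x}$ that depends only on $v$ and $x$, and
\[
\KL(P_{v,x}\|Q_v)\le c,\qquad \Big|\ln\frac{P_{v,x}(u)}{Q_v(u)}\Big|\le b\ \text{ whenever }P_{v,x}(u)>0 .
\]
A query at $v$ is a \emph{hit} if $x\in Z_v$.
\end{definition}

We always count the vertex that an algorithm outputs as one more query, and we choose the sets $Z_v$ so that a correct output is a hit.

\begin{lemma}\label{lem:hit}
Let $x$ be $(K,c,b)$-hidden and let $\zeta>0$. For every randomized algorithm, the probability of a hit among the first $T$ queries is at most
\[
\frac{KT}N\,e^{cT+\zeta}+e^{-\zeta^2/(2b^2T)} .
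\]
\end{lemma}

\begin{proof}
We may fix the random choices of the algorithm. Let $\mathbb P_x$ be the law of the first $T$ answers when a query at $v$ is answered from $P_{v,x}$ if $x\notin Z_v$, and from $Q_v$ otherwise. This agrees with the true process up to the first hit. Let $\mathbb Q$ be the law when all answers come from the distributions $Q_v$. Let $\mathcal E_x$ be the event that $x\in Z_v$ for one of the $T$ queried vertices. Then $\sum_x\mathbb Q(\mathcal E_x)\le KT$.

Under $\mathbb P_x$, the logarithm of the likelihood ratio of $\mathbb P_x$ to $\mathbb Q$ is a sum of $T$ terms in $[-b,b]$, each of conditional expectation at most $c$. By the Azuma--Hoeffding inequality,
$\mathbb P_x(\mathcal E_x)\le e^{cT+\zeta}\,\mathbb Q(\mathcal E_x)+e^{-\zeta^2/(2b^2T)}$.
Averaging over $x$ completes the proof.
\end{proof}

Next we construct a gadget in which no query yields much more than $C$ units of information. It is a blow-up of a grid of high dimension, with $t_1$ attached at a corner. At each point of the diagonal, both inequalities in \eqref{eq:tilt} are nearly tight for some $\eta$. A concavity argument will show that points off the diagonal are no more useful.

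\begin{lemma}\label{lem:gadget}
Let $0<p<1$ and $\eps>0$. There are constants $K$ and $b$ such that, for every $N$, some unweighted graph $H$ with a root $o$ and $N$ terminals has the following property. If $t_1=o$ and $t_2$ is a uniformly random terminal $x$, then $x$ is $(K,C+\eps,b)$-hidden, with $Z_v=\{v\}$ for every terminal $v$. For adversarial ties this holds for a suitable memoryless strategy of the adversary.
\end{lemma}

\begin{proof}
We choose a large integer $L\ge6$ and then a small $\tau>0$, both independent of $N$. Constants in $O(\cdot)$ depend only on $p$, and those in $O_L(\cdot)$ only on $p$ and $L$.

\medskip\noindent\emph{Parameters.}
For $0\le\beta\le1$ define $\eta(\beta)\in[0,\frac12)$ by
\begin{equation}\label{eq:beta}
q\beta=\frac{p\,\eta(\beta)^2}{1-2\eta(\beta)} .
\end{equation}
This function increases continuously from $0$ to $\eta(1)=\sqrt q/(1+\sqrt q)$. With $s=q\beta/p$ we have $\eta(\beta)=\sqrt{s^2+s}-s$. Define
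\[
f(\beta)=\frac{1-\beta}{1-\eta(\beta)}=(1-\beta)\Big(1+\sqrt{\frac s{1+s}}\Big),\qquad
g(\beta)=\frac\beta{\eta(\beta)}=\frac pq\Big(s+\sqrt{s(1+s)}\Big),
\]
where $g(0)=0$. Both functions are concave on $[0,1]$. Indeed, $f$ is the product of $1-\beta$ and an increasing concave function, and the square root in $g$ is a geometric mean of affine functions.

Let $h=\lceil L\eta(1)\rceil$, so that $h/L\le\frac23$. Put $\beta_0=0$ and $\beta_h=1$, and choose rationals $\beta_1,\dots,\beta_{h-1}\in(0,1)$ so that
\begin{equation}\label{eq:levels}
(j-1)/L\le\eta(\beta_j)\le j/L\qquad(0\le j\le h).
\end{equation}
Put $m_{-1}=m_{h+1}=0$, and choose positive integers $m_0,\dots,m_h$ with
\begin{equation}\label{eq:sizes}
\frac{\frac jL\,m_{j-1}}{\frac jL\,m_{j-1}+\big(1-\frac{j+1}L\big)m_{j+1}}=\beta_j\qquad(0\le j\le h).
\end{equation}
This is possible because the equations for $j=0$ and $j=h$ hold automatically, while each of the others prescribes a positive rational value of $m_{j+1}/m_{j-1}$.

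\medskip\noindent\emph{The graph.}
Let $\Omega=\{0,\dots,L-1\}^N$. Take the grid $\{0,\dots,h\}^\Omega$, in which two points are adjacent if they differ by $1$ in a single coordinate. For $x\in\{1,\dots,N\}$ let $\xi_x$ be the point with coordinates $\xi_x(\omega)=\min\{\omega_x,h\}$, for $\omega\in\Omega$. Attach a leaf $o$ to the origin and a leaf $x$ to each $\xi_x$. The graph $H$ is the blow-up in which these leaves remain single vertices and a grid point $\xi$ has a class of size $\prod_\omega m_{\xi(\omega)}$.

At the root, and at a terminal other than $x$, the sets of correct answers do not depend on $x$. The adversary breaks ties uniformly there, and we let $Q_v$ be the resulting distribution. We put $Z_o=\emptyset$.

From now on $v$ is a vertex in the class of a grid point, whose coordinates we denote by $v(\omega)$. Its \emph{upper} and \emph{lower} neighbors are those obtained by increasing or decreasing a coordinate. The set $E_o(v)$ consists of all lower neighbors, except that it is $\{o\}$ in the class of the origin. If $v$ is not in the class of $\xi_x$, then $E_x(v)$ consists of the upper neighbors in the coordinates with $\xi_x(\omega)>v(\omega)$ and the lower neighbors in the coordinates with $\xi_x(\omega)<v(\omega)$.

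\medskip\noindent\emph{The sets $Z_v$.}
Let $\Omega_j=\{\omega:v(\omega)=j\}$. We put $x$ in $Z_v$ if $v$ is in the class of $\xi_x$, or if one of the following $2h$ inequalities fails:
\begin{equation}\label{eq:typical}
\begin{aligned}
\Big|\,|\{\omega\in\Omega_j:\xi_x(\omega)<j\}|-\tfrac jL|\Omega_j|\,\Big|&\le\tau|\Omega| &&(1\le j\le h),\\
\Big|\,|\{\omega\in\Omega_j:\xi_x(\omega)>j\}|-\big(1-\tfrac{j+1}L\big)|\Omega_j|\,\Big|&\le\tau|\Omega| &&(0\le j<h).
\end{aligned}
\end{equation}
For fixed $j$, the $N$ functions $\omega\mapsto\mathbf 1[\omega_x<j]-j/L$ are orthogonal under the uniform measure on $\Omega$ and have norm at most $1$. By Bessel's inequality, at most $\tau^{-2}$ of them have an inner product with $\mathbf 1_{\Omega_j}$ that exceeds $\tau$ in absolute value. The same argument applies to the second line of \eqref{eq:typical}. Hence $|Z_v|\le K:=1+2h\tau^{-2}$. In the rest of the proof $x\notin Z_v$.

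\medskip\noindent\emph{Random ties.}
Let $A$ and $B$ be the numbers of upper and lower neighbors of $v$. Let $A_x$ and $B_x$ count those that belong to $E_x(v)$, and let $D_x=A_x+B_x$.

If $v$ is in the class of the origin, let $Q_v$ put mass $p$ on $o$ and spread mass $q$ uniformly over the upper neighbors. The divergence is then $q\ln(A/A_x)=O(1/L)+O_L(\tau)$. So assume that $v$ lies in another class, of size $M$.

A coordinate $\omega\in\Omega_j$ contributes $A_\omega=Mm_{j+1}/m_j$ upper neighbors and $B_\omega=Mm_{j-1}/m_j$ lower neighbors. Put
\[
\bar A_\omega=\big(1-\tfrac{j+1}L\big)A_\omega,\qquad\bar B_\omega=\tfrac jLB_\omega,\qquad D_\omega=\bar A_\omega+\bar B_\omega ,
\]
and let $\bar A,\bar B,D$ be the sums of these quantities over all $\omega$. Let $\beta=\bar B/D>0$ and $\eta=\eta(\beta)$. The ratios $A_\omega/M$, $B_\omega/M$, and $D_\omega/M$ depend only on $j$, and the last one is positive. So \eqref{eq:typical} gives
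\begin{equation}\label{eq:close}
|A_x-\bar A|+|B_x-\bar B|=O_L(\tau)\,D .
\end{equation}
By \eqref{eq:sizes} we have $\bar B_\omega=\beta_jD_\omega$. Together with \eqref{eq:levels} and $h/L\le\frac23$, this gives
\[
A_\omega\le(1+6/L)f(\beta_j)D_\omega,\qquad B_\omega\le g(\beta_j)D_\omega .
\]
Moreover, $\beta$ is the average of the numbers $\beta_{v(\omega)}$ with weights $D_\omega$. Since $f$ and $g$ are concave, summing over $\omega$ yields
\begin{equation}\label{eq:jensen}
\frac AD\le\Big(1+\frac6L\Big)\frac{1-\beta}{1-\eta},\qquad\frac BD\le\frac\beta\eta .
\end{equation}

Let $Q_v$ spread mass $q(1-\beta)$ uniformly over the upper neighbors and mass $p+q\beta$ uniformly over the lower ones. The distribution $P_{v,x}$ gives $p/B$ to every lower neighbor and a further $q/D_x$ to every vertex of $E_x(v)$. With $\varphi(z)=(1+1/z)\ln(1+z)$ we obtain
\[
\KL(P_{v,x}\|Q_v)=\frac{qA_x}{D_x}\ln\frac A{(1-\beta)D_x}+\Big(p+\frac{qB_x}{D_x}\Big)\ln\frac p{p+q\beta}+\frac{qB_x}{D_x}\,\varphi\Big(\frac{qB}{pD_x}\Big).
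\]
The first term is absent if $A=0$, which is equivalent to $\beta=1$. Otherwise $A/((1-\beta)D)=A/\bar A\in[1,3]$. Also $B/D\le g(1)$ and $0<\varphi'\le\frac12$. These bounds and \eqref{eq:close} show that all log-likelihood ratios are $O(1)$. They also show that replacing $A_x,B_x,D_x$ by $\bar A,\bar B,D$ changes the right-hand side by $O_L(\tau)$. By \eqref{eq:jensen}, the divergence is thus at most $O(1/L)+O_L(\tau)$ plus
\[
q(1-\beta)\ln\frac1{1-\eta}+(p+q\beta)\ln\frac p{p+q\beta}+(p\eta+q\beta)\ln\Big(1+\frac{q\beta}{p\eta}\Big).
\]
By \eqref{eq:beta} we have $\frac p{p+q\beta}=\frac{1-2\eta}{(1-\eta)^2}$ and $1+\frac{q\beta}{p\eta}=\frac{1-\eta}{1-2\eta}$. Hence the last display equals $F_{\rand}(\eta)\le C_{\rand}(p)$.

\medskip\noindent\emph{Adversarial ties.}
On hits the adversary breaks ties uniformly. For $x\notin Z_v$ it acts as follows. Fix $j$ with $|\Omega_j|\ge|\Omega|/(h+1)$, depending only on $v$, and put $\eta=j/L$. Let $U^+$ and $U^-$ be the sets of upper and lower neighbors in the coordinates of $\Omega_j$. Let $\theta^+$ and $\theta^-$ be the fractions of these sets that lie in $E_x(v)$. By \eqref{eq:typical},
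\[
\theta^+=1-\eta-1/L+O_L(\tau)\ \text{ if }j<h,\qquad\theta^-=\eta+O_L(\tau)\ \text{ if }j>0 .
\]
In the three cases below, all mass assigned to a set is spread uniformly over it.

\emph{Case 1: $\eta=0$.} The adversary assigns mass $p$ to $E_o(v)$ and mass $q$ to $U^+\cap E_x(v)$. Let $Q_v$ assign $p$ to $E_o(v)$ and $q$ to $U^+$. The divergence is $q\ln(1/\theta^+)=O(1/L)+O_L(\tau)$.

\emph{Case 2: $0<\eta<q/(1+q)$.} Here $j<h$, because $q/(1+q)<\eta(1)$. Put $\pi=p\eta/(1-2\eta)$, so that $\pi<q$. Queries that direct to $t_1$ are answered in $U^-\setminus E_x(v)$. Of the remaining mass $q$, the adversary assigns $\pi$ to $U^-\cap E_x(v)$ and $q-\pi$ to $U^+\cap E_x(v)$. Let $Q_v$ assign $p+\pi$ to $U^-$ and $q-\pi$ to $U^+$. The divergence is
\[
p\ln\frac p{(p+\pi)(1-\theta^-)}+\pi\ln\frac\pi{(p+\pi)\theta^-}+(q-\pi)\ln\frac1{\theta^+}.
\]
Since $\frac\pi{p+\pi}=\frac\eta{1-\eta}$, this is within $O(1/L)+O_L(\tau)$ of
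\[
p\ln\frac{1-2\eta}{(1-\eta)^2}+q\ln\frac1{1-\eta}=F_{\adv}(\eta).
\]

\emph{Case 3: $\eta\ge q/(1+q)$.} The adversary assigns mass $\max\{q,\theta^-\}$ to $U^-\cap E_x(v)$ and the rest to $U^-\setminus E_x(v)$. This is allowed, since the first mass is at least $q$ and $U^-\subseteq E_o(v)$. Let $Q_v$ be uniform on $U^-$. The divergence is $0$ if $\theta^-\ge q$. Otherwise it is $q\ln\frac q{\theta^-}+p\ln\frac p{1-\theta^-}$, which decreases in $\theta^-$ on $(0,q)$. So it is at most $O_L(\tau)$ plus its value at $q/(1+q)$, and that value is $\ln(1+q)+p\ln p=F_{\adv}(q/(1+q))$.

\medskip
In both models the divergence is at most $C+O(1/L)+O_L(\tau)$, and the log-likelihood ratios are bounded independently of $N$. Taking $L$ large and then $\tau$ small proves the lemma.
\end{proof}

The gadget has far more vertices than terminals. We make this overhead negligible by arranging copies of one fixed gadget in a tree.

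\begin{theorem}\label{thm:lower}
Let $0<p<1$ and $\eps>0$. For every large $n$ there are an unweighted graph with $n$ vertices, a vertex $t_1$, and a distribution of $t_2$, such that every randomized algorithm that is given $t_1$ and makes at most $(1-\eps)\ln n/C$ queries detects $t_2$ with probability at most $n^{-\Omega(1)}$. For adversarial ties this holds against a fixed adversary. The maximum degree of the graph is bounded in terms of $p$ and $\eps$.
\end{theorem}

\begin{proof}
It suffices to prove the statement for small $\eps$, with $1-O(\eps)$ in place of $1-\eps$. Take $K$ and $b$ from Lemma~\ref{lem:gadget}, and let $T_0=\lfloor(1-\eps)\ln N/(C+2\eps)\rfloor$. Fix a constant $N$ so large that $T_0\ge1/\eps$ and
\begin{equation}\label{eq:short}
KT_0N^{-\eps}+e^{-\eps^2T_0/(2b^2)}\le\eps .
\end{equation}
Let $H$ be the gadget with $N$ terminals, and let $R=\lfloor\log_N(n/|V(H)|)\rfloor$. Start with one copy of $H$, whose root is $t_1$. Identify each of its terminals with the root of a new copy, and continue until there are $R$ levels of copies. This graph has at most $n$ vertices, and we attach a path to $t_1$ to reach exactly $n$.

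Let $t_2$ be a uniformly random terminal of the last level. It is specified by independent uniform indices $x_1,\dots,x_R$, where $x_i$ is the terminal that leads to $t_2$ in the copy $H_i$ of level $i$ selected by $x_1,\dots,x_{i-1}$. For adversarial ties, the adversary plays the strategy of Lemma~\ref{lem:gadget} at the grid vertices of $H_1,\dots,H_R$ and breaks ties uniformly elsewhere.

We claim that, given $x_1,\dots,x_{i-1}$, the index $x_i$ is $(K,C+\eps,b)$-hidden. At a grid vertex of $H_i$, the directions to $t_1$ and $t_2$ are the directions to the root of $H_i$ and to $x_i$, so Lemma~\ref{lem:gadget} applies. If $v$ is a terminal $x'$ of $H_i$ or lies below it, put $Z_v=\{x'\}$. The answer distribution at $v$ is then the same for all $x_i\ne x'$. At every other vertex the answer distribution is determined by $x_1,\dots,x_{i-1}$, and we put $Z_v=\emptyset$. This proves the claim.

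Divide the execution into stages. Stage $i$ ends as soon as the algorithm chooses a query that is a hit for $x_i$. At that moment we disclose $x_i$, and the still unanswered query becomes the first query of stage $i+1$. No answer given before stage $i$ depends on $x_i$, so $x_i$ is uniform when that stage begins. Call a stage \emph{short} if it ends after fewer than $T_0$ answers. By Lemma~\ref{lem:hit} with $\zeta=\eps T_0$ and by \eqref{eq:short}, each stage is short with conditional probability at most $\eps$. Hence more than $2\eps R$ stages are short with probability at most $e^{-2\eps^2R}=n^{-\Omega(1)}$.

A correct output ends all remaining stages. Outside this unlikely event, a successful execution therefore receives at least $(1-2\eps)RT_0\ge(1-O(\eps))\ln n/C$ answers.
\end{proof}

\section{Detecting Many Targets}\label{sec:many}

In this section $p_1\ge\dots\ge p_k$, and ties are random unless stated otherwise. Put
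\[
\gamma_i=p_i-\sum_{j>i}p_j ,
\]
and let $r\in\{0,\dots,k\}$ be the largest integer such that $\gamma_1,\dots,\gamma_r$ are all positive.

\subsection{Upper Bounds}

For $0<\gamma<1$ let $I(\gamma)=\frac{1+\gamma}2\ln(1+\gamma)+\frac{1-\gamma}2\ln(1-\gamma)$. This lies between $\gamma^2/2$ and $\gamma^2$.

\begin{theorem}\label{thm:many-upper}
In every graph, the targets $t_1,\dots,t_r$ can be detected with high probability using $O(\log n)$ queries.
\end{theorem}

\begin{proof}
Let $i\le r$, and suppose that $t_1,\dots,t_{i-1}$ are known. Let $S$ contain $t_i$ and none of the known targets. We give a rule of rate $I(\gamma_i)$ for $t=t_i$. Put $\eta=\gamma_i/(1+\gamma_i)$ and $\Lambda=\ln\frac1{1-2\eta}=\ln\frac{1+\gamma_i}{1-\gamma_i}$.

Given $\mu$, let $v$ be a median of $\mu$, extended by zero outside $S$. By Lemma~\ref{lem:median}, every neighbor $u$ of $v$ has $y(u)\ge\frac12$. A non-final answer $u=v$ has $y(u)=1$. So (R1) holds, and every loss is at most $\Lambda$. A query that directs to $t_i$ causes it no loss, so (R2) holds with
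\[
\ell=\sum_{j<i}p_j\psi_j+\Lambda\sum_{j>i}p_j .
\]
By \eqref{eq:psi} with $y_0=\frac12$, condition (R3) holds with
\[
\lambda=\Big(\frac12\sum_{j<i}p_j+\sum_{j>i}p_j\Big)\Lambda=\frac{1-\gamma_i}2\,\Lambda .
\]
The rate is $\ln(1+\gamma_i)-\lambda=I(\gamma_i)$.

Run Algorithm~\ref{alg:search} with $S=V\setminus\{t_1,\dots,t_{i-1}\}$. By Lemma~\ref{lem:rule}, with high probability it returns some target $t_j$ with $j\ge i$ within $(1+\eps)\ln n/I(\gamma_i)$ queries. A query at $t_j$ returns $t_j$ with probability $p_j$, and $p_j\le p_i-\gamma_i$ if $j>i$. So $\lceil\eps\ln n\rceil$ further queries decide with high probability whether $j=i$. If $j\ne i$, we remove $t_j$ from $S$ and run the algorithm again. We obtain $t_i$ after at most $k$ runs, and the theorem follows by induction on $i$.
\end{proof}

\begin{corollary}\label{cor:both}
Let there be two targets with $p>q$, neither of them given, and let $C$ be $C_{\rand}(p)$ or $C_{\adv}(p)$ according to how ties are broken. Both targets can be detected with high probability using
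\[
(1+\eps)\Big(\frac1{I(p-q)}+\frac1C\Big)\ln n
\]
queries. With at most $(1-\eps)\max\{1/I(p-q),\,1/C\}\ln n$ queries, every algorithm has worst-case success probability $o(1)$.
\end{corollary}

\begin{proof}
For $i=1$ the rule in the previous proof does not involve any $\psi_j$, so it is valid for adversarial ties as well. One run detects a target, and $\lceil\eps\ln n\rceil$ queries identify which one it is. We then apply Theorem~\ref{thm:upper}, exchanging the roles of the targets if we found $t_2$. The exchange does not increase the bound, because $C_{\rand}$ and $C_{\adv}$ are non-increasing functions of $p$. Rescaling $\eps$ gives the upper bound.

The lower bound with $1/C$ is Theorem~\ref{thm:lower}. For the other one, take an even cycle, with one extra leaf if $n$ is odd. Put $t_1$ at a uniform vertex $x$ of the cycle and $t_2$ opposite to it. For a cycle vertex $v$, let $Z_v$ consist of $v$ and the opposite vertex, and let $Q_v$ be uniform on its two neighbors in the cycle. The divergence is $p\ln(2p)+q\ln(2q)=I(p-q)$. Now apply Lemma~\ref{lem:hit} with $\zeta=\frac\eps2\ln n$.
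\end{proof}

\subsection{Lower Bounds}

On a cycle, two opposite groups of targets hide each other only if their total probabilities are equal. We extend this to unequal probabilities by giving each target its own copy of the cycle. Seen from one copy, a target in another copy can be approached either along the cycle or towards its copy. The numbers of edges of the two kinds decide how much of its probability is spent along the cycle, and we choose them so that the two directions balance.

\begin{theorem}\label{thm:many-lower}
Suppose that $r<k$. Every randomized algorithm that detects one of $t_{r+1},\dots,t_k$ with probability at least $\frac12$ needs $\Omega(\sqrt n)$ queries, even in unweighted graphs and even if $t_1,\dots,t_r$ are given. If the probabilities are rational, then detecting all targets with probability at least $\frac12$ needs $\Omega(n)$ queries, even in unweighted graphs of bounded degree.
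\end{theorem}

\begin{proof}
Put $a=r+1$ and $\sigma=\sum_{j>a}p_j$, so that $p_a\le\sigma$. Let $N$ be even. For every position $z\in\mathbb Z_N$ take vertices $(i,z)$ and $(i,j,z)$, where $i\ne j$ range over $\{a,\dots,k\}$. Join $(i,z)$ to $(i,z+1)$ and to every $(i,j,z)$, and join $(i,j,z)$ to $(j,i,z)$. In this graph, the distance from a vertex at position $z$ to $(j,z')$ equals its distance to $(j,z)$ plus the cyclic distance between $z$ and $z'$.

Blow up each $(i,z)$ to a class of size $s\ge k$, and each $(i,j,z)$ to a class of size $s_{ij}$. To reach exactly $n$ vertices we attach a path to some vertex. Queries on this path give no information.

Choose $x\in\mathbb Z_N$ uniformly. Put $t_a$ in the class $(a,x)$, put $t_j$ in the class $(j,x+N/2)$ for $j>a$, and put $t_1,\dots,t_r$ in the class $(a,0)$. We take $t_j$ to be the $j$th vertex of its class, so the targets are distinct. For a vertex $v$ at position $z$, let $Z_v$ consist of the at most six values of $x$ within cyclic distance $1$ of $z$ or of $z+N/2$.

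Let $x\notin Z_v$. If $v$ is in a class $(i,j,z)$, the answer distribution does not depend on $x$. Suppose that $v$ is in the class $(i,z)$ and that the query directs to $t_j$ with $j\ge a$. Put
\[
\rho_{ii}=1,\qquad\rho_{ij}=\frac s{s+s_{ij}}\quad(j\ne i).
\]
With probability $\rho_{ij}$ the answer is uniform in the one of the classes $(i,z\pm1)$ that is closer to $t_j$. Otherwise it is uniform in $(i,j,z)$. The direction along the cycle to $t_a$ is opposite to the direction to all later targets. So $t_a,\dots,t_k$ give the two classes $(i,z\pm1)$ the masses
\[
X_i=p_a\rho_{ia}\qquad\text{and}\qquad Y_i=\sum_{j>a}p_j\rho_{ij},
\]
and $x$ only determines which class receives which mass. Let $Q_v$ be the average of the two possible answer distributions. Since $X_i+Y_i\ge p_i\ge p_k$, every possible answer $u$ satisfies
\begin{equation}\label{eq:balance}
\Big|\frac{P_{v,x}(u)}{Q_v(u)}-1\Big|\le\frac{|X_i-Y_i|}{p_k}.
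\end{equation}
For any $\kappa\ge0$, all the equations $X_i=Y_i$ are solved by
\begin{equation}\label{eq:rho}
\rho_{aj}=\frac{p_a}\sigma,\qquad\rho_{ia}=\frac{p_i+\kappa(\sigma-p_i)}{p_a},\qquad\rho_{ij}=\kappa\qquad(i,j>a,\ i\ne j).
\end{equation}

For the first statement take $\kappa=0$. All values in \eqref{eq:rho} then lie in $[0,1]$, so each is within $1/s$ of $s/(s+s_{ij})$ for some integer $1\le s_{ij}\le s^2$. With these class sizes, $|X_i-Y_i|\le1/s$. By \eqref{eq:balance} and the inequality $\KL(P\|Q)\le\sum_uQ(u)(P(u)/Q(u)-1)^2$, the index $x$ is $\big(6,(sp_k)^{-2},2/(sp_k)\big)$-hidden for large $s$. Take $N=2s^2$. The blow-up has $O(s^4)$ vertices, so we may take $s=\Omega(n^{1/4})$. If $T$ is a small enough constant times $s^2$, Lemma~\ref{lem:hit} with $\zeta=1$ bounds the probability of a hit by $\frac13$. This gives the bound $\Omega(\sqrt n)$.

For the second statement, assume first that $p_{a+1}<p_a<\sigma$. For a small rational $\kappa>0$, all values in \eqref{eq:rho} are rational and lie in $(0,1)$. They are therefore attained exactly with constant class sizes, and we may take $N=\Omega(n)$. Until the first hit the answers are independent of $x$, so $T$ queries contain a hit with probability at most $6T/N$.

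It remains to treat the cases $p_a=\sigma$ and $p_a=p_{a+1}$. Here we use a single cycle, as in~\cite{DMS19}, blown up to classes of size $k$. Put $t_a$ at position $x$. At position $x+N/2$ put all later targets in the first case, and only $t_{a+1}$ in the second. The remaining targets stay at fixed vertices. Again the answers are independent of $x$ until the first hit, and the same bound follows.
\end{proof}

Querying every vertex a constant number of times detects all targets with probability at least $\frac12$, so the linear bound is tight. The logarithmic bound of Theorem~\ref{thm:many-upper} is tight on a path, where a query has at most three possible answers.

\section{Conclusions}

The problem of~\cite{DMS19}, detecting a second target when the first is known, has a sharp threshold at $\ln n/C$ queries. No dependence on the maximum degree is needed, and adversarial ties change only the constant $C$. For any number of targets and random ties, logarithmic search for all of them is possible exactly when every target is likelier than all later targets together.

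We leave two quantitative questions open. First, when neither of two targets is given, Corollary~\ref{cor:both} shows that the coefficient of $\ln n$ is $\Theta((p-q)^{-2}+q^{-3/2})$ for random ties and $\Theta((p-q)^{-2}+q^{-2})$ for adversarial ties. The ratio of its two bounds tends to $1$ as $p\to\frac12$ and as $p\to1$, but in between we determine the constant only within a factor of $2$. Second, when $r<k$ and the probabilities are irrational, our general lower bound is $\Omega(\sqrt n)$ rather than $\Omega(n)$. We do not know the correct exponent in that case.

\end{document}
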